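\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\AG}{\mathcal{AG}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[A short proof of the Beurling criteria]{A short proof of the Beurling criteria\\ for reproducing kernels}
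\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, McCullough and Tsikalas proved that, for a strongly regular pair of reproducing kernels, the
Beurling--Lax--Halmos (BLH) property is equivalent to a co-extension property, to a complete
pseudo-Leech property, and to the existence of an approximate or an exact Agler decomposition. We
give a short proof of their theorem. Its main step passes directly from invariant subspaces to
Leech factorizations, by Douglas' lemma and one application of the Hahn--Banach theorem. No
realization formula, model construction or semi-invariant subspace is needed. The proof also shows
that three of the five conditions are equivalent for every regular pair.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Beurling-type theorems and Leech factorization}

By the work of Beurling \cite{Beurling}, Lax \cite{Lax} and Halmos \cite{Halmos}, the
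shift-invariant subspaces of a vector-valued Hardy space on the disk are the ranges of isometric
multipliers. A second classical result on the Hardy space is Leech's theorem \cite{Leech}: bounded
holomorphic matrix functions $V$ and $Y$ with $M_YM_Y^*\preceq M_VM_V^*$ satisfy $Y=V\Phi$ for a
holomorphic $\Phi$ bounded by one. Both results have versions for complete Pick kernels; see
McCullough and Trent \cite{MT} for the first and \cite[Theorem~8.57]{AM} for the second.

Clou\^atre, Hartz and Schillo \cite{CHS} extended the first result to kernels with a complete Pick
factor, taking the space of the factor as the domain of the representing multiplier. Luo,
McCullough and Tsikalas \cite{LMT} then asked which pairs of kernels allow such a representation.
Under a regularity hypothesis they gave four answers, one of which is a two-kernel form of Leech's
theorem. Their result has been applied to characteristic functions in \cite{GLTZ}. The purpose of
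this note is to prove it, in full, by a much shorter route.

\subsection{Definitions and the theorem}\label{ss:defs}

Let $k$ and $\ell$ be reproducing kernels on a domain $\Omega\subseteq\CC^d$, with Hilbert function
spaces $\cH_k$ and $\cH_\ell$. Subspaces of Hilbert spaces are always closed. We write $M_\Phi$ for
the operator of multiplication by a multiplier $\Phi$, and call $\Phi$ contractive or partially
isometric when $M_\Phi$ is. When the coordinate functions multiply $\cH_\ell$, we put
$S=(M_{z_1},\dots,M_{z_d})$, acting on $\cH_\ell$. The following notions come from \cite{LMT}.

\begin{definition}\label{d:main}
\leavevmode
\begin{enumerate}[(a)]\itemsep=4pt
\item Call $(k,\ell)$ a \emph{BLH pair} if each $\Mult(\cH_k)$-invariant subspace of each space
$\cH_\ell\otimes\cE$ is the range of a partially isometric multiplier defined on some
$\cH_k\otimes\cF$. Here $\cE$ and $\cF$ are Hilbert spaces.

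\item Call a commuting $d$-tuple $T$ of Hilbert space operators \emph{$\Mult(\cH_\ell)$-contractive}
if $\|P(T)\|\le\|P(S)\|$ for all square matrix polynomials $P$. Call $(k,\ell)$ a
\emph{co-extension pair} if $(1/k)(T,T^*)\succeq0$ for all such $T$. The meaning of this operator is
recalled in Subsection~\ref{ss:her}.

\item Call $(k,\ell)$ a \emph{complete pseudo-Leech pair} if, given points $z_1,\dots,z_n$ and
matrices $V_i\in\CC^{c\times a}$, $Y_i\in\CC^{c\times b}$ of any sizes with
\begin{equation}\label{e:data}
  \big[(V_iV_j^*-Y_iY_j^*)\,k(z_i,z_j)\big]_{i,j=1}^n\succeq0,
\end{equation}
some contractive $\Phi\in\Mult(\cH_\ell\otimes\CC^b,\cH_\ell\otimes\CC^a)$ solves the equations
$V_i\Phi(z_i)=Y_i$, $1\le i\le n$.

\item The \emph{Agler wedge} $\AG(\ell)$ consists of the locally uniform limits on
$\Omega\times\Omega$ of functions
\begin{equation}\label{e:gen}
  Q(z)\big[I-P(z)P(w)^*\big]Q(w)^*,
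\end{equation}
with $P$ an $m\times m$ matrix polynomial, $\|P(S)\|\le1$, and $Q$ a holomorphic row of length $m$
on $\Omega$. The size $m$ may vary.
\end{enumerate}
\end{definition}

Regular and strongly regular pairs are defined in Subsection~\ref{ss:regular}.

\begin{theorem}[{\cite[Theorem~1.2]{LMT}}]\label{t:main}
For a strongly regular pair $(k,\ell)$ on $\Omega$, each of the following conditions implies the
others.
\begin{enumerate}[(i)]\itemsep=4pt
\item\label{i:blh} $(k,\ell)$ is a BLH pair.
\item\label{i:coext} $(k,\ell)$ is a co-extension pair.
\item\label{i:leech} $(k,\ell)$ is a complete pseudo-Leech pair.
\item\label{i:wedge} $1/k\in\AG(\ell)$.
\item\label{i:exact} On $\Omega\times\Omega$,
\begin{equation}\label{e:exact}
  \frac1{k(z,w)}=Q(z)\big[I-\Phi(z)\Phi(w)^*\big]Q(w)^*,
\end{equation}
where $Q:\Omega\to\cB(\cG,\CC)$ is holomorphic,
$\Phi\in\Mult(\cH_\ell\otimes\cF,\cH_\ell\otimes\cG)$ is contractive, and $\cF,\cG$ are separable
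Hilbert spaces.
\end{enumerate}
\end{theorem}

\subsection{The method and earlier work}

The only earlier proof we know of is that of \cite{LMT}. It reaches \ref{i:leech} from \ref{i:blh}
in three stages.
\begin{itemize}
\item For \ref{i:blh}$\Rightarrow$\ref{i:coext}, hereditary positivity is transferred to
semi-invariant subspaces, and then to arbitrary tuples by dilation
\cite[Theorem~6.7]{LMT}.
\item For \ref{i:coext}$\Rightarrow$\ref{i:wedge}, a functional separating $1/k$ from the wedge is
used to construct a Hilbert space and a model tuple \cite[Theorem~5.6]{LMT}.
\item For \ref{i:wedge}$\Rightarrow$\ref{i:leech}, a lurking isometry yields a realization formula,
which is applied to perturbed data before passing to a limit
\cite[Theorems~4.4 and~4.6, Appendix~B]{LMT}.
\end{itemize}
We use none of these stages. Instead we prove the cycle
\[
  \text{\ref{i:blh}}\Rightarrow\text{\ref{i:leech}}\Rightarrow\text{\ref{i:exact}}
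  \Rightarrow\text{\ref{i:wedge}}\Rightarrow\text{\ref{i:coext}}\Rightarrow\text{\ref{i:blh}},
\]
in which the last two arrows are the easy converses of the first two stages.

The point is that the first arrow has a direct proof. The BLH property carries the positivity
\eqref{e:data} over to every invariant subspace. Douglas' lemma, applied in the subspace generated
by a test vector, then solves the interpolation problem as far as that vector can detect. The
Hahn--Banach theorem shows that this is enough.

Solving interpolation problems by duality and invariant subspaces is an old idea. It is due to
Sarason \cite{Sarason}, and was developed by Arveson \cite{Arveson} and McCullough
\cite{McCullough}. The results closest to our first step are the Nevanlinna--Pick theorems of
Davidson and Hamilton \cite{DH} and the tangential interpolation theorems of Raghupathi and Wick
\cite{RW} and Hamilton and Raghupathi \cite{HR}. These papers test solvability on families of cyclic
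invariant subspaces, and handle zeros of the generating vector through extended kernels or outer
functions. Here it suffices to adjoin a small constant block to the vector.

What this note adds is the observation that this method gives
\ref{i:blh}$\Rightarrow$\ref{i:leech}, together with the approximation in Lemma~\ref{l:approx}
that closes the cycle. The other steps are shortened forms of arguments in \cite{LMT}, and are
credited where they occur. They are all proved here. Beyond textbook analysis, we quote only
Douglas' lemma, the Oka--Weil theorem and the basic properties of the functional calculus that
appears in the statement.

\subsection{Organization}

Section~\ref{s:prelim} contains the hypotheses and the standard tools. Section~\ref{s:leech} proves
\ref{i:blh}$\Rightarrow$\ref{i:leech}$\Rightarrow$\ref{i:exact}, Section~\ref{s:wedge} proves
\ref{i:exact}$\Rightarrow$\ref{i:wedge}, and Section~\ref{s:coext} proves
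\ref{i:wedge}$\Rightarrow$\ref{i:coext}$\Rightarrow$\ref{i:blh}. Section~\ref{s:final} collects the
implications and records what survives without strong regularity.

\section{Preliminaries}\label{s:prelim}

For an open set $U\subseteq\CC^d$, let $\Her(U)$ be the space of functions $f(z,w)$ on $U\times U$
that are holomorphic in $(z,\ol w)$, with the topology of locally uniform convergence. For a
polynomial map $r:\CC^d\to\CC^d$, put
\[
  f^r(z,w)=f(r(z),r(w)).
\]
The map $f\mapsto f^r$ is continuous from $\Her(U)$ to $\Her(r^{-1}(U))$. We write $\sigma_T$ for the
Taylor spectrum and WOT for the weak operator topology.

\subsection{Regular pairs}\label{ss:regular}

\begin{definition}[{\cite[Assumption~2.1, Definitions~2.3 and~2.8]{LMT}}]
Let $k,\ell\in\Her(\Omega)$ be kernels whose spaces contain the polynomials as a dense set and admit
the coordinate functions as multipliers. The pair $(k,\ell)$ is \emph{regular} if the following
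hold.
\begin{enumerate}[(R1)]\itemsep=4pt
\item\label{R:spec} $\sigma_T(S)=\ol\Omega$, and this set is polynomially convex.
\item\label{R:inv} For subspaces of any $\cH_\ell\otimes\cE$, invariance under $S\otimes I$, under
$\Mult(\cH_\ell)$ and under $\Mult(\cH_k)$ are the same condition.
\item\label{R:ext} $k$ has no zeros, and $1/k$ extends to some $h\in\Her(\Omega')$, where
$\Omega'\supseteq\ol\Omega$ is open.
\item\label{R:exh} There are polynomial maps $r_n$ with $r_n(\ol\Omega)\subseteq\Omega$ and
$r_n(\Omega')\subseteq\Omega'$, such that $h^{r_n}\to h$ in $\Her(\Omega')$ and
$\|(P\circ r_n)(S)\|\le\|P(S)\|$ for all square matrix polynomials $P$.
\end{enumerate}
It is \emph{strongly regular} if $\Omega'$ and the $r_n$ can be chosen to have also the
\emph{dilation property}:
\begin{enumerate}[(R1),start=5]
\item\label{R:dil} For each $n$ and each $\Mult(\cH_\ell)$-contractive tuple $T$ on a space $H$,
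there is an isometry $J$ from $H$ into some $\cH_\ell\otimes\cF$ with
$(p\circ r_n)(T)=J^*(p(S)\otimes I)J$ for all polynomials $p$.
\end{enumerate}
\end{definition}

For a regular pair, $\Omega$ is bounded by \ref{R:spec}, and $1\in\cH_\ell$. In particular,
multipliers of $\cH_\ell$ are holomorphic. Applying \ref{R:inv} to the space $\cH_\ell$ itself gives
$\Mult(\cH_k)\subseteq\Mult(\cH_\ell)$.

\subsection{The functional calculus}\label{ss:her}

We need the following facts; see \cite[Chapter~IV]{Muller} and \cite[pp.~290--291]{AEM}. Let $T$ be a
commuting tuple and $U\supseteq\sigma_T(T)$ an open set.
\begin{itemize}
\item The spectrum of $p(T)$ is $p(\sigma_T(T))$ for each polynomial $p$.
\item Taylor's calculus $\varphi\mapsto\varphi(T)$ is a homomorphism on the holomorphic functions on
$U$, and it extends the polynomial calculus.
\item The hereditary calculus $f\mapsto f(T,T^*)$ is linear on $\Her(U)$, and it sends
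$\varphi(z)\ol{\psi(w)}$ to $\varphi(T)\psi(T)^*$.
\item Both calculi are continuous from locally uniform convergence to the operator norm, and neither
changes when $U$ is shrunk.
\end{itemize}

We use the Oka--Weil theorem \cite{Stout} in this form: a function holomorphic near a compact
polynomially convex set $K$ is a uniform limit of polynomials on some neighborhood of $K$. (This
follows from the usual statement, since $K$ has arbitrarily small compact polynomially convex
neighborhoods.) Under \ref{R:spec} it applies to $\ol\Omega$, and to the product of $\ol\Omega$
with its complex conjugate.

If $(k,\ell)$ is regular and $T$ is $\Mult(\cH_\ell)$-contractive, then
$\sigma_T(T)\subseteq\ol\Omega$. Indeed, for $\lambda\in\sigma_T(T)$ and a polynomial $p$,
\[
  |p(\lambda)|\le\lim_j\|p(T)^j\|^{1/j}\le\lim_j\|p(S)^j\|^{1/j}=\max_{\ol\Omega}|p|,
\]
and $\ol\Omega$ is polynomially convex. The operator $(1/k)(T,T^*)$ in Definition~\ref{d:main} is
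$h(T,T^*)$.

\subsection{Multipliers}

The two lemmas below are standard, and hold for kernels on any set. For a subspace
$\cM\subseteq\cH_\ell\otimes\cE$, let $E_z:\cM\to\cE$ be evaluation at $z$. Then
$E_w^*e=P_\cM(\ell_w\otimes e)$, and the reproducing kernel of $\cM$ is
\[
  \ell_\cM(z,w)=E_zE_w^*.
\]

\begin{lemma}[{cf.\ \cite[Lemma~2.1]{CHS}}]\label{l:range}
A $\cB(\cF,\cE)$-valued function $\Theta$ is a partially isometric multiplier from
$\cH_k\otimes\cF$ onto $\cM$ if and only if
\begin{equation}\label{e:range}
  \ell_\cM(z,w)=k(z,w)\,\Theta(z)\Theta(w)^*\quad\text{for all }z,w.
\end{equation}
\end{lemma}

\begin{proof}
If $\Theta$ is a multiplier, then $M_\Theta^*(\ell_w\otimes e)=k_w\otimes\Theta(w)^*e$, so
\eqref{e:range} is the equation $P_\cM=M_\Theta M_\Theta^*$ tested on kernel functions. It remains
to see that \eqref{e:range} makes $\Theta$ a multiplier. It says that the vectors
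$P_\cM(\ell_w\otimes e)$ and $k_w\otimes\Theta(w)^*e$ have the same Gram matrix. Hence
$\ell_w\otimes e\mapsto k_w\otimes\Theta(w)^*e$ extends to a contraction, whose adjoint is
multiplication by $\Theta$.
\end{proof}

\begin{lemma}\label{l:wot}
Suppose $1\in\cH_\ell$, and let $\Phi_\alpha$ be a net in
$\Mult(\cH_\ell\otimes\cF,\cH_\ell\otimes\cG)$ with $M_{\Phi_\alpha}\to A$ in the WOT. Then
$A=M_\Phi$ for a multiplier $\Phi$, and $\Phi_\alpha(z)\to\Phi(z)$ in the WOT for every $z$.
\end{lemma}

\begin{proof}
Put $\Phi(z)u=(A(1\otimes u))(z)$. Then $\Phi_\alpha(z)u\to\Phi(z)u$ weakly for each $u\in\cF$.
Taking $u=f(z)$ gives $(Af)(z)=\Phi(z)f(z)$.
\end{proof}

Finally, \emph{Douglas' lemma} \cite{Douglas} states that if $A$ and $B$ are operators into the same
Hilbert space and $BB^*\preceq AA^*$, then $B=AC$ for a contraction $C$.

\section{Leech factorizations}\label{s:leech}

\subsection{From invariant subspaces to interpolation}

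The next theorem is the main step. It involves no holomorphy.

\begin{theorem}\label{t:leech}
Let $k$ and $\ell$ be kernels on a set, with $1\in\cH_\ell$ and
$\Mult(\cH_k)\subseteq\Mult(\cH_\ell)$. If $(k,\ell)$ is a BLH pair, then it is a complete
pseudo-Leech pair.
\end{theorem}

Fix such a BLH pair, and data $z_i,V_i,Y_i$ satisfying \eqref{e:data}. In this subsection,
``multiplier'' means an $a\times b$ matrix with entries in $\Mult(\cH_\ell)$. Matrices with entries
in $\cH_\ell$ are given the norm $\|x\|^2=\sum_{s,t}\|x_{st}\|^2$. We first treat a single test
vector.

\begin{lemma}\label{l:test}
Let $x$ be a $b\times N$ matrix with entries in $\cH_\ell$. There are multipliers $\Phi_\nu$ such
that $\Phi_\nu x$ converges in norm to a matrix $g$ with
\[
  \|g\|\le\|x\|\qquad\text{and}\qquad V_i\,g(z_i)=Y_i\,x(z_i),\quad1\le i\le n.
\]
\end{lemma}

\begin{proof}
Let $\cM\subseteq\cH_\ell\otimes\CC^N$ be the $\Mult(\cH_\ell)$-invariant subspace generated by the
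rows of $x$. Identify $\CC^a\otimes\cM$ with the $a\times N$ matrices whose rows lie in $\cM$, and
likewise $\CC^b\otimes\cM$. Then $x\in\CC^b\otimes\cM$, and the products $\Phi x$, with $\Phi$ a
multiplier, are dense in $\CC^a\otimes\cM$. So we only have to find $g$ in $\CC^a\otimes\cM$.

Define $\mathbf V$ on $\CC^a\otimes\cM$ and $\mathbf Y$ on $\CC^b\otimes\cM$ by
\[
  \mathbf Vg=\big(V_i\,g(z_i)\big)_{i=1}^n,\qquad \mathbf Yf=\big(Y_i\,f(z_i)\big)_{i=1}^n.
\]
Their components are $V_i\otimes E_{z_i}$ and $Y_i\otimes E_{z_i}$. Since $\cM$ is
$\Mult(\cH_k)$-invariant, the BLH property gives a function $\Theta$ satisfying \eqref{e:range}.
Hence
\begin{align*}
  \mathbf V\mathbf V^*-\mathbf Y\mathbf Y^*
  &=\big[(V_iV_j^*-Y_iY_j^*)\otimes\ell_\cM(z_i,z_j)\big]_{i,j}\\
  &=\big[(V_iV_j^*-Y_iY_j^*)\,k(z_i,z_j)\otimes\Theta(z_i)\Theta(z_j)^*\big]_{i,j}.
\end{align*}
The last matrix is $\Delta(\Pi\otimes I)\Delta^*$, where $\Pi$ is the matrix in \eqref{e:data} and
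$\Delta=\bigoplus_i(I_c\otimes\Theta(z_i))$, so it is positive. By Douglas' lemma,
$\mathbf Y=\mathbf VC$ for a contraction $C$. Take $g=Cx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:leech}]
Write $Y=(Y_i)_i$ and $V\Phi=(V_i\Phi(z_i))_i$; both lie in $(\CC^{c\times b})^n$. Consider the space
\[
  \cB(\cH_\ell\otimes\CC^b,\cH_\ell\otimes\CC^a)\times(\CC^{c\times b})^n,
\]
with the WOT on the first factor. The pairs $(M_\Phi,V\Phi)$ form a closed linear subspace, by
Lemma~\ref{l:wot}. The pairs $(A,Y)$ with $\|A\|\le1$ form a compact convex set. We must show that
these two sets meet.

If they do not, the Hahn--Banach theorem gives a continuous linear functional
$(A,Z)\mapsto L(Z)-\Lambda(A)$ that vanishes on the subspace and has real part bounded below by a
positive constant on the compact set. Thus
\begin{equation}\label{e:sep}
  L(V\Phi)=\Lambda(M_\Phi)\ \text{ for all multipliers }\Phi,
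  \qquad |L(Y)|>\|\Lambda\|.
\end{equation}
Being WOT-continuous, $\Lambda$ is the trace pairing with a finite rank operator. The singular value
decomposition of that operator gives vectors $x_j\in\cH_\ell\otimes\CC^b$ and
$y_j\in\cH_\ell\otimes\CC^a$ with
\[
  \Lambda(A)=\sum_{j=1}^N\langle Ax_j,y_j\rangle,\qquad
  \sum_{j=1}^N\|x_j\|^2=\sum_{j=1}^N\|y_j\|^2=\|\Lambda\|.
\]
Let $\varepsilon>0$. Use these vectors as columns, and adjoin $b$ constant columns:
\[
  x=\big[\,x_1\ \cdots\ x_N\ \ \varepsilon I_b\,\big],\qquad
  y=\big[\,y_1\ \cdots\ y_N\ \ 0\,\big].
\]
Then $\Lambda(M_\Phi)=\langle\Phi x,y\rangle$ for every multiplier $\Phi$.

Apply Lemma~\ref{l:test} to $x$. For each $i$ we get $V_i\Phi_\nu(z_i)x(z_i)\to Y_ix(z_i)$. The last
$b$ columns of this relation show that $V\Phi_\nu\to Y$. Therefore
\[
  L(Y)=\lim_\nu L(V\Phi_\nu)=\lim_\nu\langle\Phi_\nu x,y\rangle=\langle g,y\rangle,
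\]
and so
\[
  |L(Y)|^2\le\|x\|^2\|y\|^2=\big(\|\Lambda\|+\varepsilon^2b\,\|1\|_{\cH_\ell}^2\big)\,\|\Lambda\|.
\]
For small $\varepsilon$ this contradicts \eqref{e:sep}.
\end{proof}

\subsection{The exact representation}

The following argument is that of \cite[Theorem~4.7 and Lemma~4.8]{LMT}. Because $1/k$ is bounded,
the ordinary Bergman space can replace the weighted one constructed there.

\begin{proposition}\label{p:exact}
If $(k,\ell)$ is a regular complete pseudo-Leech pair, then condition~\ref{i:exact} of
Theorem~\ref{t:main} holds.
\end{proposition}

\begin{proof}
Let $\cG$ be the Bergman space of the bounded domain $\Omega$, with kernel functions $\beta_w$. It is
separable. On $\Omega\times\Omega$ the function $h=1/k$ is bounded, by \ref{R:ext}, and
$h(z,w)=\ol{h(w,z)}$. Hence
\[
  (Kf)(z)=\int_\Omega h(z,u)f(u)\,du=\langle f,h(\cdot,z)\rangle
\]
defines a bounded self-adjoint operator on $\cG$, and $(K\beta_w)(z)=h(z,w)$. Write $K=K_+-K_-$ with
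$K_\pm\succeq0$, and define holomorphic functions $Q,R:\Omega\to\cB(\cG,\CC)$ by
$Q(z)f=(K_+^{1/2}f)(z)$ and $R(z)f=(K_-^{1/2}f)(z)$. Then
\begin{equation}\label{e:diff}
  Q(z)Q(w)^*-R(z)R(w)^*=(K\beta_w)(z)=1/k(z,w).
\end{equation}

Given a nonempty finite set $F\subseteq\Omega$, let $\cG_F$ be the span of the vectors $Q(z)^*1$ and
$R(z)^*1$ for $z\in F$. Take the restrictions of $Q(z)$ and $R(z)$ to $\cG_F$ as the data $V_i$ and
$Y_i$. By \eqref{e:diff}, every entry of the matrix in \eqref{e:data} is $1$, so that matrix is
positive. Extending a solution by zero on $\cG_F^\perp$ gives a contractive multiplier $\Phi_F$ of
$\cH_\ell\otimes\cG$ with $Q\Phi_F=R$ on $F$.

The net $(M_{\Phi_F})$, directed by inclusion, has a WOT-convergent subnet. By Lemma~\ref{l:wot},
the limit comes from a contractive multiplier $\Phi$ with $Q\Phi=R$ on $\Omega$. Substituting in
\eqref{e:diff} gives \eqref{e:exact}, with $\cF=\cG$.
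\end{proof}

\section{Polynomial approximation and the Agler wedge}\label{s:wedge}

This is the only section that uses the dilation property.

\begin{proposition}\label{p:wedge}
If $(k,\ell)$ is strongly regular and condition~\ref{i:exact} of Theorem~\ref{t:main} holds, then
$1/k\in\AG(\ell)$.
\end{proposition}

In \cite[Remark~7.3]{LMT} this implication is obtained by truncation, under the extra assumption that
contractive multipliers are strong-$*$ limits of contractive polynomial ones. The next lemma lets us
do without that assumption.

\begin{lemma}\label{l:approx}
Let $(k,\ell)$ be strongly regular and let $r$ be one of the maps $r_n$. If $\Phi$ is a contractive
multiplier of $\cH_\ell\otimes\CC^m$, then $\Phi\circ r$ is a uniform limit on $\Omega$ of
contractive polynomial multipliers.
\end{lemma}

\begin{proof}
Apply \ref{R:dil} with $T=S$. We obtain an isometry $J:\cH_\ell\to\cH_\ell\otimes\cF$ such that
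\begin{equation}\label{e:dil}
  (\varphi\circ r)f=J^*(\varphi\,Jf),\qquad f\in\cH_\ell,
\end{equation}
for every polynomial $\varphi$. We claim that \eqref{e:dil} holds for every
$\varphi\in\Mult(\cH_\ell)$. Fix $\varphi$ and $f$. The closure of the polynomial multiples of
$Jf\oplus1$ in $\cH_\ell\otimes(\cF\oplus\CC)$ is invariant under $S\otimes I$. By \ref{R:inv}, it
contains $\varphi\,Jf\oplus\varphi$. So there are polynomials $p_j$ with $p_jJf\to\varphi\,Jf$ in norm
and $p_j\to\varphi$ pointwise on $\Omega$. Since $r(\Omega)\subseteq\Omega$, passing to the pointwise
limit in \eqref{e:dil} proves the claim. Applied to the entries of $\Phi$, the claim shows that
$M_{\Phi\circ r}$ is a compression of $M_\Phi\otimes I_\cF$. Thus $\|M_{\Phi\circ r}\|\le1$.

The function $\Phi\circ r$ is holomorphic on the open set $r^{-1}(\Omega)\supseteq\ol\Omega$. By
Oka--Weil, it is the uniform limit of matrix polynomials $P_j$ on a neighborhood of
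$\ol\Omega=\sigma_T(S)$. By continuity of Taylor's calculus, $P_j(S)$ converges in norm, and by
Lemma~\ref{l:wot} the limit is $M_{\Phi\circ r}$. Hence $t_j=\max\{1,\|P_j(S)\|\}\to1$, and the
polynomials $P_j/t_j$ have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:wedge}]
Extending $Q$ and $\Phi$ by zero, we may assume that $\cF=\cG=\ell^2(\mathbb N)$. Let $Q_m$ consist
of the first $m$ entries of $Q$, let $\Phi_m$ be the upper left $m\times m$ corner of $\Phi$, and put
\[
  h_m(z,w)=Q_m(z)\big[I-\Phi_m(z)\Phi_m(w)^*\big]Q_m(w)^*.
\]
The coordinate projections tend strongly to $I$, so $h_m\to1/k$ pointwise. Each $\Phi_m$ is a
contractive multiplier, and $\ell_z\ne0$, so $\|\Phi_m(z)\|\le1$. Thus
$|h_m(z,w)|\le2\|Q(z)\|\|Q(w)\|$, and Montel's theorem gives $h_m\to1/k$ in $\Her(\Omega)$.

By Lemma~\ref{l:approx}, $h_m^{r_n}$ belongs to the closed set $\AG(\ell)$ for all $m$ and $n$.
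Letting $m\to\infty$ gives $(1/k)^{r_n}\in\AG(\ell)$. Letting $n\to\infty$ and using \ref{R:exh}
gives $1/k\in\AG(\ell)$.
\end{proof}

\section{Co-extension pairs}\label{s:coext}

The two remaining implications come from substituting an operator tuple into $1/k$. They correspond
to the easy halves of \cite[Theorems~5.6 and~6.7]{LMT}.

\begin{proposition}\label{p:coext}
If $(k,\ell)$ is regular and $1/k\in\AG(\ell)$, then $(k,\ell)$ is a co-extension pair.
\end{proposition}

\begin{proof}
Let $T$ be $\Mult(\cH_\ell)$-contractive and fix $r=r_n$. The open set $r^{-1}(\Omega)$ contains
$\ol\Omega\supseteq\sigma_T(T)$, so $f\mapsto f^r(T,T^*)$ is continuous on $\Her(\Omega)$. If $f$ has
the form \eqref{e:gen}, then
\[
  f^r(T,T^*)=(Q\circ r)(T)\,\big[I-(P\circ r)(T)\,(P\circ r)(T)^*\big]\,(Q\circ r)(T)^*.
\]
This operator is positive, because
$\|(P\circ r)(T)\|\le\|(P\circ r)(S)\|\le\|P(S)\|\le1$ by \ref{R:exh}. By continuity,
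$f^r(T,T^*)\succeq0$ for every $f\in\AG(\ell)$. Taking $f=1/k$ gives $h^{r_n}(T,T^*)\succeq0$. Since
$h^{r_n}\to h$ in $\Her(\Omega')$, it follows that $h(T,T^*)\succeq0$.
\end{proof}

\begin{proposition}\label{p:blh}
Every regular co-extension pair is a BLH pair.
\end{proposition}

\begin{proof}
Let $\cM\subseteq\cH_\ell\otimes\cE$ be $\Mult(\cH_k)$-invariant; we may assume $\cM\neq\{0\}$. The
restriction $T$ of $S\otimes I$ to $\cM$ is $\Mult(\cH_\ell)$-contractive, so
$D=h(T,T^*)\succeq0$. Since $E_zT_j=z_jE_z$, the identity
\[
  E_z\,f(T,T^*)\,E_w^*=f(z,w)\,\ell_\cM(z,w),\qquad z,w\in\Omega,
\]
holds when $f$ is a polynomial in $z$ and $\ol w$. By Oka--Weil, $h$ is a limit of such polynomials
in $\Her(U)$ for some open $U\supseteq\ol\Omega$, so the identity holds for $f=h$. Thus
$\Theta(z)=E_zD^{1/2}$ satisfies \eqref{e:range}, and Lemma~\ref{l:range} applies.
\end{proof}

\section{The equivalence}\label{s:final}

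\begin{proof}[Proof of Theorem~\ref{t:main}]
As noted in Subsection~\ref{ss:regular}, a regular pair satisfies the hypotheses of
Theorem~\ref{t:leech}. That theorem gives \ref{i:blh}$\Rightarrow$\ref{i:leech}.
Propositions~\ref{p:exact}, \ref{p:wedge}, \ref{p:coext} and~\ref{p:blh} give, in this order,
\ref{i:leech}$\Rightarrow$\ref{i:exact}$\Rightarrow$\ref{i:wedge}$\Rightarrow$\ref{i:coext}$\Rightarrow$\ref{i:blh}.
\end{proof}

In \cite{LMT}, the passage from \ref{i:blh} to any of the other conditions relies on the dilation
property. For two of them it can now be dropped.

\begin{corollary}\label{c:regular}
For every regular pair, conditions \ref{i:blh}, \ref{i:leech} and \ref{i:exact} of
Theorem~\ref{t:main} are equivalent.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{t:leech} and Proposition~\ref{p:exact}, only
\ref{i:exact}$\Rightarrow$\ref{i:blh} is left; we argue as in \cite[Lemma~3.19]{LMT}. Let
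$\cM\subseteq\cH_\ell\otimes\cE$ be $\Mult(\cH_k)$-invariant. By \ref{R:inv}, it is invariant under
the matrix entries of $\Phi$. So multiplication by $\Phi\otimes I_\cE$ restricts to a contraction
$W:\cF\otimes\cM\to\cG\otimes\cM$, and $(Q(z)\otimes E_z)W=Q(z)\Phi(z)\otimes E_z$. By
\eqref{e:exact}, the function $\Theta(z)=(Q(z)\otimes E_z)(I-WW^*)^{1/2}$ satisfies
\eqref{e:range}.
\end{proof}

\begin{remark}
The proofs give two further refinements. First, Theorem~\ref{t:main} needs \ref{R:dil} only for the
single tuple $T=S$. Second, Lemma~\ref{l:test} uses only finitely generated invariant subspaces of
the spaces $\cH_\ell\otimes\CC^N$. So, by the proof of Corollary~\ref{c:regular}, the BLH property of
a regular pair can be tested on these subspaces alone. We do not decide whether \ref{i:blh} implies
\ref{i:coext} or \ref{i:wedge} for every regular pair.
\end{remark}

\end{document}
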